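\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[cm,headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremJZ}{Theorem JZ}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\sg{\sigma}
\newcommand\Up{\Upsilon}
\newcommand\mc{\mathcal}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\LA{(LA$_1$)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\df}{def}

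\begin{document}
\title[Failure of the $C^1$ Whitney extension theorem]{Failure of the $C^1$ Whitney extension theorem for mappings from a smooth Banach space into $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Whitney extension theorem, smooth approximation, non-separable spaces}
\subjclass{46G05, 46T20, 46B26}

\begin{abstract}
The theorems of Hahn--Banach and McShane pass from real functions to mappings into $\ell_\infty$, and on separable Banach spaces so does the $C^1$ Whitney extension theorem.
We show in ZFC that the last statement is false without separability.
We construct a Banach space $X$ with a Lipschitz $C^\infty$-smooth bump on which Whitney's theorem holds for real functions, and a $C^1$-smooth mapping from a closed \emph{linear subspace} of $X$ into $\ell_\infty$ which has no $C^1$-smooth extension to~$X$.
The reason is that a certain Lipschitz mapping from $X$ into $\ell_\infty$ cannot be approximated by uniformly continuous Fréchet differentiable mappings.
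So the approximation hypothesis in the vector-valued extension theorems of Jiménez-Sevilla and Sánchez-González and of Johanis and Zajíček cannot be replaced by its scalar version.
It also follows that the validity of Whitney's theorem for mappings into $\ell_\infty$ is not a three-space property.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$, $Y$ be Banach spaces and let $A\subset X$ be closed.
If $f\colon A\to Y$ is the restriction of a mapping from $C^1(X;Y)$, then it satisfies Whitney's condition:
\begin{itemize}
\item[(W)\ ] There is a continuous $G\colon A\to\mc L(X;Y)$ such that for each $x\in A$ and $\ve>0$ the mapping $f-G(x)$ is $\ve$-Lipschitz on a neighbourhood of $x$ in~$A$.
\end{itemize}
As in \cite{JZ}, we say that \emph{statement BW} holds for the pair $(X,Y)$ if, conversely, every mapping which satisfies (W) on a closed subset of $X$ has an extension in $C^1(X;Y)$.
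For $(\R^n,\R)$ this is the $C^1$ case of the theorem of Hassler Whitney~\cite{Wh}.

The infinite-dimensional $C^1$ theory began with \cite{AFK}, where Daniel Azagra, Robb Fry, and Lee Keener extended $C^1$-smooth functions from closed subspaces of spaces with a separable dual.
Mar Jiménez-Sevilla and Luis Sánchez-González went on to non-separable spaces in \cite{JS1} and to vector-valued mappings in \cite{JS2}.
Michal Johanis and Luděk Zajíček found a gap in \cite{JS2} and gave a complete proof of the following result \cite[Theorem~1]{JZ}.
Here (LE) is the Lipschitz extension property and {\LA} is the approximability of Lipschitz mappings by Lipschitz $C^1$-smooth ones; see Subsection~\ref{ss:props}.

\begin{theoremJZ}
Statement BW holds for each pair of Banach spaces with properties (LE) and \LA.
\end{theoremJZ}

The failures of Whitney's theorem discussed in \cite[Subsection~2.6]{JZ} have two sources: either $X$ carries too few smooth real functions, or Lipschitz mappings into $Y$ do not extend.
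It is natural to ask whether there is any other obstruction.
The basic test case is $Y=\ell_\infty$, where linear and Lipschitz mappings extend coordinatewise with no loss.

For separable $X$ there is none.
If BW holds for $(X,\R)$, then $X^*$ is separable, and then BW holds for $(X,Y)$ whenever $Y$ is an absolute Lipschitz retract (see \cite{JZ}).
This rests on a result of Petr Hájek and M.~Johanis (\cite{HJ1}, \cite[Chapter~7]{HJ}): such a pair has property {\LA} if $X$ is separable and admits a Lipschitz $C^1$-smooth bump.
The same holds for non-separable spaces which have a bi-Lipschitz embedding into $c_0(\Gamma)$ with $C^1$-smooth coordinates.
More recently Zhouzhe Wang \cite{Wa} proved BW for pairs of non-separable Hilbert spaces, which answers a question from~\cite{JZ}.

We show that in general there is a third obstruction.

\begin{theorem}\label{t:main}
There are a Banach space $X$ and its closed subspace $Z$ with the following properties.
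\begin{enumerate}[(i)]
\item $X$ admits a Lipschitz $C^\infty$-smooth bump and $(X,\R)$ has property \LA. In particular, BW holds for $(X,\R)$.
\item There is a Lipschitz mapping $f\colon X\to\ell_\infty$ which on the open unit ball is not a uniform limit of uniformly continuous Fréchet differentiable mappings.
\item There is a bounded Lipschitz $h\in C^1(Z;\ell_\infty)$ which has no extension in $C^1(X;\ell_\infty)$. In fact, no uniformly continuous Fréchet differentiable mapping on a neighbourhood $V$ of $0$ in $X$ agrees with $h$ on $V\cap Z$.
\end{enumerate}
Consequently, the pair $(X,\ell_\infty)$ has property (LE), but neither {\LA} nor BW holds for it.
\end{theorem}

Thus the smooth Hahn--Banach theorem fails for an injective target, although each coordinate of $h$ does extend.
The approximation theorem quoted above also fails without separability.
No additional set-theoretic axioms are used.

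\begin{corollary}\label{c:three}
There is a Banach space $X$ containing $c_0$ such that BW and {\LA} hold for $(c_0,\ell_\infty)$ and for $(X/c_0,\ell_\infty)$, but both fail for $(X,\ell_\infty)$.
\end{corollary}

The proof of (ii) has three ingredients:
\begin{enumerate}[(a)]
\item The function $\max$ on $\ell_\infty^N$ increases linearly along a suitable walk, whatever signs are chosen at its steps. For a smooth function the signs can be chosen so that it hardly increases. This idea goes back to Jaroslav Kurzweil~\cite{Ku}. It applies only if the function is nearly affine on balls of one fixed radius along the whole walk.
\item Averages of an eventually increasing transfinite sequence in $\ell_\infty$ over two interlaced sets of indices are close modulo~$c_0$. Nigel Kalton used this in \cite{Ka} to study liftings from $\ell_\infty/c_0$; see also \cite{PHK}. It allows us to jump cheaply, after each step of the walk, to a fresh point with the same radius of smoothness.
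\item To have enough such points we index the sequence by a tree and construct it by a diagonalisation, which is an elementary instance of Saharon Shelah's ``black box''.
\end{enumerate}

Section~\ref{sec:label} contains the combinatorial part and Section~\ref{sec:space} the construction of $X$ and~$f$.
In Section~\ref{sec:pos} we prove the positive approximation results needed for (i) and (iii), and in Section~\ref{sec:end} we finish the proofs.

We do not decide whether BW holds for \emph{real} functions on every Asplund space.
Nor do we know whether the space in Theorem~\ref{t:main} can be chosen to have a Fréchet smooth norm.

\section{Preliminaries}

\subsection{Basic notation}
All spaces are real.
We write $U(x,r)$ for an open ball, and $U_X$, $B_X$ for the open and the closed unit ball of~$X$.
Direct sums carry the maximum norm.
A bump is a non-zero real function with bounded support.
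The length of a finite sequence $s$ is denoted by $\abs s$, and $s^\frown a$ is $s$ followed by~$a$.

\subsection{Lipschitz extension and approximation}\label{ss:props}
A pair $(X,Y)$ has property (LE) if for some $C$ every $L$-Lipschitz mapping from a subset of $X$ to $Y$ has a $CL$-Lipschitz extension to~$X$.
By McShane's theorem this holds with $C=1$ for $Y=\R$ and $Y=\ell_\infty$.
The pair has property {\LA} if for some $C$ every $L$-Lipschitz mapping from $U_X$ to $Y$ is a uniform limit of $CL$-Lipschitz $C^1$-smooth mappings.

We will use the following well-known (non-smooth) partitions of unity.

\begin{fact}\label{f:part}
For every open covering of a Banach space $E$ there is a locally finite partition of unity $\{\psi_{n,V}\}$ consisting of Lipschitz functions whose closed supports refine the covering and, for each fixed $n\in\N$, form a discrete family.
\end{fact}
\begin{proof}
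By Stone's theorem there are discrete families $\mc V_n$ of open sets which together cover $E$ and whose closures refine the covering.
We may assume that each family is listed infinitely often.
For $V\in\mc V_n$ put $d_{n,V}=\min\{1,n\dist(\cdot,E\setminus V)\}$.
Let $d_n=\sum_{V\in\mc V_n}d_{n,V}$ and $\psi_{n,V}=d_{n,V}\prod_{k<n}(1-d_k)$.
Each point has a neighbourhood on which some $d_n$ equals~$1$, and the assertion follows.
\end{proof}

The next result is due to Richard Haydon (\cite[Theorem~1]{H1}, also stated in \cite[Proposition~1.4]{H2}).

\begin{fact}\label{f:Haydon}
For each set $\Lambda$ the space $\ell_\infty(\Lambda)\oplus c_0(\Lambda)$ has an equivalent norm which is $C^\infty$-smooth on the open set of all pairs $(a,b)$ satisfying $\max\{\norm a_\infty,\norm b_\infty\}<\bigl\lVert\abs a+\frac12\abs b\bigr\rVert_\infty$.
\end{fact}

\subsection{The dyadic tree}
Let $\Up$ be the set of all functions from countable ordinals to $\{0,1\}$, ordered by extension~$\preceq$.
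Its elements are called nodes, and there are continuum many of them.
The root is $\emptyset$, the immediate successors of $\al$ are $\al0$ and $\al1$, and $\al\wedge\be$ is the longest common initial part of $\al$ and~$\be$.
Let $e_\be$ be the characteristic function of $[\emptyset,\be]=\{\al;\ \al\preceq\be\}$.

We give $\Up$ the coarsest topology in which all $e_\be$ are continuous.
Then $\Up$ is Hausdorff, locally compact, and scattered, $C_0(\Up)$ is the closed linear span of the functions~$e_\be$, and each non-empty compact subset of $\Up$ has a maximal element; see \cite[Section~2]{H2}.

\section{A labelling of the tree}\label{sec:label}

For $m\in\N$ let $I_m=\{-1,1\}^m$, and let $I$ be the disjoint union of these sets.
Let $D_m$ be the finite set of all functions from $I_m$ to $[0,1]$ whose values are multiples of $2^{-m}$.
The elements of $R_m=D_m\times\{\text{open},\text{closed}\}$ are called \emph{states}.
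We order them as follows: $a\le b$ if either $a=b$, or $a$ is open and the function of $a$ is pointwise less than or equal to the function of~$b$.
So closed states are maximal, and closing a state makes it larger.

A \emph{profile} is an element of $\prod_mR_m$, and a \emph{segment} is a finite initial part of a profile.
A \emph{mark} is an infinite family of pairwise disjoint non-empty finite intervals in~$\N$.
We are going to label each node $\al$ by a profile $P_\al$ and a countable set $\mc M_\al$ of marks.
The marks specify places where later profiles must often repeat~$P_\al$.

Fix a partition of $\N\cup\{0\}$ into infinite sets $N_k$, $k\in\N$.

\begin{definition}
A \emph{scheme} is a family $(\ga_t,v_t)$ of nodes and segments, indexed by finite $0$--$1$ sequences~$t$, such that $\ga_{t0}$, $\ga_{t1}$ are incomparable extensions of $\ga_t$, and $v_{t0}$, $v_{t1}$ are proper extensions of~$v_t$.
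For $\xi\in\{0,1\}^\N$ we then define a limit node, a profile, and marks by
\[
\be_\xi=\bigcup_r\ga_{\xi|r},\qquad V_\xi=\bigcup_rv_{\xi|r},\qquad M_{\xi,k}=\bigl\{(n_r,n_{r+1}];\ r\in N_k\bigr\},\quad\text{where }n_r=\abs{v_{\xi|r}}.
\]
\end{definition}

\begin{lemma}\label{l:label}
There is a labelling with the following properties.
\begin{itemize}
\item[(L0)] $P_\emptyset(m)=(0,\text{open})$ for all $m$, and the family of all singletons belongs to $\mc M_\emptyset$.
\item[(L1)] If $\al\prec\be$, then $P_\al(m)\le P_\be(m)$ for all large $m$, and each $M\in\mc M_\al$ contains infinitely many intervals on which $P_\be=P_\al$.
\item[(L2)] $P_{\al0}$ and $P_{\al1}$ arise from $P_\al$ by closing some states, and at each $m$ at least one of them is closed.
\item[(L3)] For each scheme there is $\xi$ such that $\be_\xi$ has the label $(V_\xi,\{M_{\xi,k}\}_k)$, provided that this label satisfies (L1) with respect to all $\al\prec\be_\xi$.
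\end{itemize}
\end{lemma}
\begin{proof}
There are continuum many schemes, and for each of them the mapping $\xi\mapsto\be_\xi$ is one-to-one.
So by transfinite recursion we can select one $\xi$ for each scheme in such a way that different schemes yield different nodes~$\be_\xi$.

We now define the labels by recursion on the length of the node, starting with (L0).
Suppose that $\al$ and its predecessors are labelled.
There are countably many pairs $(\de,M)$ with $\de\preceq\al$ and $M\in\mc M_\de$.
For each of them, $P_\al=P_\de$ on infinitely many intervals from~$M$.
Choosing intervals successively further to the right, we find disjoint sets $J_0,J_1\subset\N$, each of which contains infinitely many such intervals for every pair.
For $j=0,1$ let $P_{\al j}$ arise from $P_\al$ by closing all states outside $J_j$, and put $\mc M_{\al j}=\emptyset$.

Let $\be$ be a limit node.
If it was selected for a scheme and the label from (L3) satisfies (L1), we use that label.
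Otherwise take $\ga_1\prec\ga_2\prec\dotsb$ with union~$\be$.
List the pairs $(\de,M)$ with $\de\prec\be$ and $M\in\mc M_\de$ as $(\de_r,M_r)$, each infinitely often, so that $\de_r\preceq\ga_r$.
Choose $0=n_1<n_2<\dotsb$ so that $P_{\ga_r}\le P_{\ga_{r+1}}$ beyond $n_{r+1}$ and $(n_r,n_{r+1}]$ contains an interval from $M_r$ on which $P_{\ga_r}=P_{\de_r}$.
Put $P_\be=P_{\ga_r}$ on $(n_r,n_{r+1}]$ and $\mc M_\be=\emptyset$.
Then $P_{\ga_r}\le P_\be$ beyond $n_r$ for each $r$, and (L1) follows.
\end{proof}

Fix such a labelling.
Let $u_\al\colon I\to[0,1]$ be the function whose restriction to $I_m$ is the function of the state $P_\al(m)$.
The following proposition is the core of the construction.
It lets us prescribe the values of these functions on one block $I_m$, while keeping exact control of all the other blocks.

\begin{proposition}\label{p:config}
Let $\mc B$ be a set of non-empty finite sequences of nodes such that each infinite sequence of nodes has an initial part in~$\mc B$.
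Then there are $d\in\N$ and infinitely many $m\in\N$ with the following property.

Let $S$ be a finite linearly ordered set, split into non-empty sets $S_1<\dotsb<S_d$.
Suppose that each $p\in S_j$, $j>1$, has a parent $p^-\in S_{j-1}$, and let $\pi_p\in D_m$, $p\in S$, satisfy $\pi_{p^-}\le\pi_p$.
Then there are nodes $\be_p$, $p\in S$, such that
\begin{enumerate}[(a)]
\item $(\be_{p_1},\dotsc,\be_{p_d})\in\mc B$ whenever $p_d\in S_d$ and $p_{j-1}=p_j^-$ for $1<j\le d$;
\item $u_{\be_p}=\pi_p$ on $I_m$;
\item if $p$, $p'$ lie in the same $S_j$, then $u_{\be_p}=u_{\be_{p'}}$ on $I_k$ for all $k<m$;
\item if $p<p'$, then $\be_p\prec\be_{p'}$ and $u_{\be_p}\le u_{\be_{p'}}$ on $I_k$ for all $k>m$.
\end{enumerate}
\end{proposition}
\begin{proof}
A \emph{type} is a finite sequence of pairs $(v,v')$ of segments with $\abs v=\abs{v'}$.
There are countably many types; we list them as $\tau_k$, $k\in\N$.
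By induction on the length of $\tau$ we define when a node $\ga$ is a \emph{$\tau$-witness} for a finite sequence $s$ of nodes.
For the empty type this means just that $s\in\mc B$.

Now let the type consist of $(v,v')$ followed by $\tau$, and put $n=\abs v$.
A \emph{challenge} to $\ga$ is a triple $(m,a,\ga')$ such that
\[
m>n,\qquad a\in R_m,\quad a\ge P_\ga(m),\qquad\ga'\succeq\ga,\quad P_{\ga'}(k)\ge P_\ga(k)\text{ for all }k>m.
\]
An \emph{answer} to it is a pair of nodes $\be$, $\al$ with $\ga'\prec\be\preceq\al$ such that
\begin{itemize}
\item[(A1)] $P_\be$ begins with $v$ and $P_\al$ begins with $v'$, both equal $P_\ga$ on $(n,m)$, and $P_\be(m)=P_\al(m)=a$;
\item[(A2)] $P_{\ga'}(k)\le P_\be(k)\le P_\al(k)$ for all $k>m$;
\item[(A3)] $\al$ is a $\tau$-witness for $s^\frown\be$.
\end{itemize}
The node $\ga$ is a witness of this type for $s$ if every challenge has an answer.

\smallskip\noindent
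\emph{Claim. If no node $\succeq\ga^*$ is a witness of any type for $s$, then there is $\be$ such that no node $\succeq\be$ is a witness of any type for $s^\frown\be$.}
\smallskip

To prove the Claim we construct a scheme, starting from $\ga_\emptyset=\ga^*$ and the empty segment~$v_\emptyset$.
For each node $\ga$ fix a sequence listing all pairs $(\de,M)$ with $\de\preceq\ga$ and $M\in\mc M_\de$.
Suppose that $(\ga_t,v_t)$ is defined and $\abs t\in N_k$.
We modify a current pair $(\ga,v)$, initially $(\ga_t,v_t)$, by the following moves.
\begin{enumerate}[1.]
\item We prolong $v$ by copying $P_\ga$.
We do this so far that, for each of the first $\abs t$ pairs $(\de,M)$ on the list of each $\ga_{t'}$ with $t'\subset t$, the new part contains an interval from $M$ on which $P_\ga=P_\de$.
This is possible by (L1).
\item We treat in turn each of the finitely many segments $v^*$ of length $\abs{v_t}$.
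Let $v'$ arise from the current $v$ by replacing its initial part $v_t$ by~$v^*$.
The current $\ga$ is not a witness for $s$ of the type ``$(v,v')$ followed by $\tau_k$''.
So there is a challenge $(m,a,\ga')$ without an answer.
We prolong $v$ by copying $P_\ga$ on $(\abs v,m)$ and appending~$a$, and then we replace $\ga$ by~$\ga'$.
\item For $j=0,1$ we put $\ga_{tj}=\ga j$ and $v_{tj}=v$.
\end{enumerate}
Consider the profile which begins with the current $v$ and continues as the current~$P_\ga$.
At each move it increases coordinatewise.
Hence for each $\xi$ and each pair $(\ga,v)$ that occurs along $\xi$,
\begin{equation}\label{e:mono}
V_\xi(l)\ge P_\ga(l)\quad\text{for all }l>\abs v.
\end{equation}
By \eqref{e:mono} and move~1, the label $(V_\xi,\{M_{\xi,k}\}_k)$ satisfies (L1) with respect to all predecessors of~$\be_\xi$.
So by (L3) there is $\xi$ for which it is the label of $\be=\be_\xi$.

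Suppose that some $\al\succeq\be$ is a $\tau_k$-witness for $s^\frown\be$.
By (L1) there is $r\in N_k$ such that $P_\al=P_\be$ on $(n_r,n_{r+1}]$ and $P_\be\le P_\al$ beyond~$n_r$.
Consider the challenge chosen in move~2 for $t=\xi|r$ and $v^*=P_\al|[1,n_r]$.
Its $m$ lies in $(n_r,n_{r+1}]$, so $\be$ and $\al$ satisfy (A1).
They satisfy (A2) by \eqref{e:mono}, and (A3) by assumption.
Thus the challenge has an answer.
This contradiction proves the Claim.

If the empty sequence had no witness, then repeated use of the Claim would give an infinite sequence with no initial part in~$\mc B$, since every node is a witness for each $s\in\mc B$.
So the empty sequence has a witness~$\ga_0$ of some type $\bigl((v_1,v_1'),\dotsc,(v_d,v_d')\bigr)$, and $d\ge1$.
By (L0) and (L1) there are infinitely many $m>\max_j\abs{v_j}$ with $P_{\ga_0}(m)=(0,\text{open})$.
Fix one of them.

We choose $\be_p$ and $\al_p$ by recursion along the order of~$S$.
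Let $\ga=\al_{p^-}$, or $\ga=\ga_0$ if $p\in S_1$.
Let $\ga'$ be the most recently chosen $\al$, or $\ga_0$ if $p=\min S$.
The nodes chosen so far, preceded by $\ga_0$, form a chain whose profiles increase at each $k>m$.
Moreover, the state $P_\ga(m)$ is open and its function is at most~$\pi_p$.
So $\bigl(m,(\pi_p,\text{open}),\ga'\bigr)$ is a challenge to the witness~$\ga$, and we let $\be_p$, $\al_p$ be an answer.
Then (a) follows from (A3), (b) from (A1), and (d) from (A2).
By (A1) and induction on $j$, the restrictions of $P_{\al_p}$ and $P_{\be_p}$ to $[1,m)$ do not depend on $p\in S_j$, which gives~(c).
\end{proof}

\section{The space and a non-approximable mapping}\label{sec:space}

Let $\bar u_\be$ be the characteristic function of $\{u_\be>0\}$.
In $\ell_\infty(I)\oplus C_0(\Up)\oplus C_0(\Up)$ consider the unit vectors
\[
a_\be=(u_\be,e_\be,0),\qquad b_\be=(\bar u_\be,0,e_\be),
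\]
and regard $c_0(I)$ as a subspace of the first summand.
Let $X$ be the closed linear span of $c_0(I)$ and all $a_\be$, $b_\be$.
Let $Z$ be the closed linear span of $c_0(I)$ and all~$b_\be$.

\begin{lemma}\label{l:struct}
\hfill
\begin{enumerate}[(a)]
\item Each $(w,y_1,y_2)\in X$ satisfies $\limsup_{m\to\infty}\max_{I_m}\abs w\le\norm{y_1}+\norm{y_2}$.
\item $X/c_0(I)$ is isomorphic to $C_0(\Up)\oplus C_0(\Up)$.
\item $Z$ is isometric to a subspace of $C(K)$ for a scattered compact space~$K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any two nodes we have
\begin{equation}\label{e:meet}
\min\{u_\al,u_\be\}=u_{\al\wedge\be}\quad\text{outside a finite subset of }I.
\end{equation}
For comparable nodes this follows from (L1).
Otherwise $\al$ and $\be$ lie above different immediate successors of $\de=\al\wedge\be$.
By (L2) one of these successors is closed at~$m$.
So for large $m$ one of $u_\al$, $u_\be$ equals $u_\de$ on $I_m$, and the other is not smaller.

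(a), (b)
Let $F\subset\Up$ be finite and closed under~$\wedge$, and let $y=\sum_{\be\in F}c_\be e_\be$.
By \eqref{e:meet}, for all but finitely many $i\in I$ and for every $\lambda\in[0,1)$ the set $\{\be\in F;\ u_\be(i)>\lambda\}$ is either empty or of the form $\{\be\in F;\ \be\succeq\de\}$.
The sum of $c_\be$ over this set is then $0$ or $y(\de)$.
Taking $\lambda=0$, resp. integrating over $\lambda$, we get
\[
\Bigl|\sum c_\be\bar u_\be(i)\Bigr|\le\norm y,\qquad\text{resp.}\qquad\Bigl|\sum c_\be u_\be(i)\Bigr|\le\norm y.
\]
This gives (a) by density.
Hence the operator $(w,y_1,y_2)\mapsto(y_1,y_2)$ on $X$ has kernel $c_0(I)$.
The estimates also show that each pair $(y_1,y_2)$ from a dense subspace has a preimage of norm at most $\norm{y_1}+\norm{y_2}$.
So the operator is onto.

(c)
We may regard $Z$ as the closed span in $\ell_\infty(I\cup\Up)$ of the characteristic functions of the points of $I$ and of the sets $H_\be=\{u_\be>0\}\cup[\emptyset,\be]$.
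Let $K$ be the Stone space of the algebra generated by these sets.
The points of $I$ are isolated in~$K$.
By \eqref{e:meet}, for each ultrafilter $\mc U\in K\setminus I$ the set $\{\be;\ H_\be\in\mc U\}$ is closed upwards and under~$\wedge$.
So it is either empty or equal to $\{\be;\ e_\be(\de)=1\}$ for a unique node~$\de$.
Sending $\mc U$ to $\infty$, resp. to~$\de$, defines a continuous one-to-one mapping of $K\setminus I$ into the one-point compactification of~$\Up$.
Hence $K$ is scattered.
\end{proof}

Define a $1$-Lipschitz positively homogeneous mapping $f\colon X\to\ell_\infty$ by
\[
f(w,y_1,y_2)=\Bigl(\max_{i\in I_m}w(i)\Bigr)_{m\in\N}.
\]

\begin{proposition}\label{p:nonap}
If $g\colon2U_X\to\ell_\infty$ is uniformly continuous and Fréchet differentiable, then $\sup_{B_Z}\norm{f-g}\ge\frac1{32}$.
\end{proposition}
\begin{proof}
Denote the supremum by $\Delta$ and the modulus of continuity of $g$ by~$\omega$.
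Let $\ve>0$.
Choose $q\in\N$ with $\omega(2^{-q})+2^{-q}\le\ve$.
Then choose powers of two $4^{q+2}\le k_q\le k_{q+1}\le\dotsb$ such that
\begin{equation}\label{e:kj}
\omega(2/k_j)\le8^{-j}\ve\quad\text{for each }j\ge q.
\end{equation}

\emph{Step 1: points of smoothness.}
We index sequences of nodes by the pairs $(j,l)$, $j\ge q$, $1\le l\le k_j$, in the lexicographic order.
For a sequence $s=(\be_{j,l})_{q\le j\le J,\ l\le k_j}$ put
\[
x(s)=\frac1{k_q}\sum_{l=1}^{k_q}b_{\be_{q,l}}+\sum_{j=q+1}^J\frac{2^{-j}}{k_j}\sum_{l=1}^{k_j}a_{\be_{j,l}}.
\]
Then $\dist(x(s),B_Z)\le2^{-q}$, and so
\begin{equation}\label{e:near}
\norm{f(x(s))-g(x(s))}\le\Delta+\ve.
\end{equation}
Let $\mc B$ consist of those $s$ for which $J=2n$ for some $n\ge q$ and
\begin{equation}\label{e:flat}
\norm{g(x(s)+v)+g(x(s)-v)-2g(x(s))}\le\ve4^{-n}\quad\text{whenever }\norm v\le4^{-n}.
\end{equation}
Given an infinite sequence of nodes, let $s_n$ be its initial part with $J=2n$.
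The points $x(s_n)$ converge to some $x\in2U_X$, and $\norm{x(s_n)-x}\le4^{-n}$.
For large $n$ we have $\norm{g(x+v)-g(x)-Dg(x)[v]}\le\frac\ve6\norm v$ whenever $\norm v\le2\cdot4^{-n}$, and this implies $s_n\in\mc B$.

So Proposition~\ref{p:config} applies.
By its part (a), the number $d$ is the length of a member of~$\mc B$, i.e. $d=k_q+\dotsb+k_{2n}$ for some $n\ge q$.
We fix this $n$, and we fix one of the numbers $m$ so large that $m\ge4^n$ and $2^m\ge\max\{k_q,4^{n+2}\}$.

\emph{Step 2: the values on $I_m$.}
Let $\Sigma$ be the set of all sequences of signs $\pm1$ of length less than $4^n$, including the empty one.
For $\sg\in\Sigma$ define $W(\sg)\colon I_m\to\R$ by
\[
W(\sg)(i)=\frac{4^{-n}}{16}\sum_{r=1}^{\abs\sg}\sg(r)i(r).
\]
For $q\le j\le2n$ let $\sg_j$ be the longest initial part of $\sg$ whose length is an integer multiple of $4^{n-j}$.
So $\sg_j=\sg$ for $j\ge n$, and $\sg_j$ determines $\sg_{j-1}$.
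Put $W_j(\sg)=W(\sg_j)$ for $j>q$, and let $W_q(\sg)$ be $W(\sg_q)$ rounded down to a multiple of $1/k_q$.
Since $\abs{\sg_j}-\abs{\sg_{j-1}}\le4^{n-j+1}$ and $1/k_q\le4^{-q-2}$, we have
\begin{equation}\label{e:digit}
\abs{W_j(\sg)-W_{j-1}(\sg)}\le\tfrac12\,4^{-j}\quad\text{for }j>q.
\end{equation}

Let $S$ be the set of all triples $(j,l,\sg_j)$ with $q\le j\le2n$, $1\le l\le k_j$, and $\sg\in\Sigma$.
We order it lexicographically, using any fixed order on~$\Sigma$, and split it into $d$ sets according to $(j,l)$.
The parent of $(j,l,\sg_j)$ is $(j,l-1,\sg_j)$ if $l>1$, and $(j-1,k_{j-1},\sg_{j-1})$ if $l=1$ and $j>q$.
Let $\pi_{(q,l,\sg_q)}$ equal $\frac12$ at the points where $l>k_q\bigl(\frac12-W_q(\sg)\bigr)$, and $0$ elsewhere.
For $j>q$ let
\[
\pi_{(j,l,\sg_j)}=1-\tfrac32\,2^{-j}+2^j\bigl(W_j(\sg)-W_{j-1}(\sg)\bigr).
\]
By \eqref{e:digit} the values of the latter function lie in $[1-2^{1-j},1-2^{-j}]\subset[\frac12,1]$.
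Hence $\pi_{p^-}\le\pi_p$, and $\pi_p\in D_m$ by the choice of~$m$.

Let $\be_p$ be the nodes given by Proposition~\ref{p:config}.
For $\sg\in\Sigma$ put $x_\sg=x(s)$, where $s=(\be_{(j,l,\sg_j)})_{j,l}$.
By (a) each $x_\sg$ satisfies \eqref{e:flat}.
By (b) the first sum in the definition of $x_\sg$ equals $\frac12+W_q(\sg)$ on~$I_m$, and the second sum telescopes.
So there is a constant $c$, independent of~$\sg$, such that
\begin{equation}\label{e:block}
x_\sg=c+W(\sg)\quad\text{on }I_m.
\end{equation}

\emph{Step 3: the jumps are short.}
Let $\sg'\in\Sigma$ be $\sg$ followed by one sign.
Let $v\in c_0(I)$ equal $W(\sg')-W(\sg)$ on $I_m$ and $0$ elsewhere.
Let $j^*$ be the least $j\ge q$ for which $\abs{\sg'}$ is a multiple of $4^{n-j}$.
We claim that
\begin{equation}\label{e:jump}
\norm{x_{\sg'}-(x_\sg+v)}\le2/k_{j^*}.
\end{equation}
The difference vanishes on $I_m$ by \eqref{e:block}, and on $I_k$ for $k<m$ by~(c).
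Consider any other coordinate, i.e. a point of $I_k$ with $k>m$ or a point of one of the two copies of~$\Up$.
By (d), the values of $a_{\be_p}$ at this coordinate form a non-decreasing function of $p$ with values in $[0,1]$, and the same is true of~$b_{\be_p}$.
If $\sg_j\ne\sg_j'$, then the triples $(j,l,\sg_j)$ and $(j,l,\sg_j')$, $l\le k_j$, alternate in~$S$.
So the two averages over $l$ differ at this coordinate by at most $1/k_j$.
Since $\sg_j=\sg_j'$ for $j<j^*$ and the weights of the averages add up to at most~$2$, we obtain~\eqref{e:jump}.

\emph{Step 4: the walk.}
Let $f_m$, $g_m$ be the $m$-th coordinates of $f$,~$g$.
The two extensions $\sg'$ of a given $\sg$ yield opposite vectors $v$ of norm $4^{-n}/16$.
So by \eqref{e:flat}, \eqref{e:jump}, and \eqref{e:kj} one of them satisfies
\[
g_m(x_{\sg'})\le g_m(x_\sg)+\ve4^{-n}+8^{-j^*}\ve.
\]
Starting from the empty sequence and making this choice $4^n-1$ times we reach some $\sg\in\Sigma$.
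Each value $j$ of $j^*$ occurs at most $4^j$ times, and hence $g_m(x_\sg)-g_m(x_\emptyset)\le2\ve$.
On the other hand, \eqref{e:block} gives $f_m(x_\sg)-f_m(x_\emptyset)=(1-4^{-n})/16\ge(1-\ve)/16$.
By \eqref{e:near} it follows that $(1-\ve)/16\le2\ve+2(\Delta+\ve)$, and it remains to let $\ve\to0$.
\end{proof}

Note that \eqref{e:flat} holds with one radius for all the coordinates of $g$, and that $m$ was chosen after this radius.
This is where we use that the target is $\ell_\infty$ rather than~$\R$.

\section{Positive approximation results}\label{sec:pos}

Let $g$ be a locally Lipschitz mapping from an open subset of a Banach space $E$ to a Banach space~$Y$.
We define its \emph{defect} by
\[
\df g=\sup_x\ \inf\bigl\{\Lip\bigl((g-L)|_{U(x,r)}\bigr);\ L\in\mc L(E;Y),\ r>0\bigr\}.
\]
The defect is a seminorm, $\df g\le\Lip g$, and $\df(g\circ\Phi)\le\df g$ if $\Phi$ is $C^1$-smooth and $1$-Lipschitz.
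If $\df g=0$, then $g$ is strictly differentiable at each point, and so it is $C^1$-smooth.

\begin{lemma}\label{l:glue}
Let $F,F_0\colon E\to Y$ be Lipschitz and let $C,\theta\ge0$.
Suppose that each point has an open neighbourhood on which $F$ is a uniform limit of mappings $h$ with $\Lip(h-F_0)\le C$ and $\df h\le\theta$.
Then for each $\eta>0$ there is $g\colon E\to Y$ with $\norm{g-F}\le\eta$ on $E$, $\Lip(g-F_0)\le C+\eta$, and $\df g\le\theta+\eta$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{f:part} to these neighbourhoods.
For each index $\lambda=(n,V)$ choose $h_\lambda$ as in the assumption, defined on a neighbourhood of the closed support of $\psi_\lambda$, with $\norm{h_\lambda-F}\le2^{-n-1}\eta/(1+\Lip\psi_\lambda)$.
Put $g=\sum_\lambda\psi_\lambda h_\lambda$.
Clearly $\norm{g-F}\le\eta$.

Near a given point $x$ only those $\lambda$ occur for which $x$ lies in the closed support of~$\psi_\lambda$.
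There are finitely many of them, and at most one for each~$n$.
Summing over these indices, we have near $x$
\[
g=\sum_\lambda\psi_\lambda(x)h_\lambda+\sum_\lambda\bigl(\psi_\lambda-\psi_\lambda(x)\bigr)(h_\lambda-F).
\]
The first sum is a convex combination of the mappings~$h_\lambda$.
The Lipschitz constant of the second on $U(x,r)$ is at most $\eta/2+O(r)$.
This gives both remaining estimates, since $E$ is convex.
\end{proof}

\begin{lemma}\label{l:iter}
Let $Y=\R$ or $Y=\ell_\infty$, and let $C>0$, $0\le\theta<1$.
Suppose that each $1$-Lipschitz $F\colon E\to Y$ is a uniform limit of $C$-Lipschitz mappings with defect at most~$\theta$.
Then there is $C'$ such that each such $F$ is a uniform limit of $C'$-Lipschitz $C^1$-smooth mappings.
In particular, $(E,Y)$ has property \LA.
\end{lemma}
\begin{proof}
Fix $\theta<\kappa<1$ and $\ve>0$, and put $g_0=F$.
Suppose that $g_n$ is Lipschitz and $\df g_n<2\kappa^n$.
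Locally $g_n=L+Q$, where $L\in\mc L(E;Y)$ and $Q$ is $2\kappa^n$-Lipschitz.
We extend $Q$ to $E$ and apply the assumption to it.
This shows that $g_n$ is locally a uniform limit of mappings $h$ with $\Lip(h-g_n)\le2(C+1)\kappa^n$ and $\df h\le2\theta\kappa^n$.
Lemma~\ref{l:glue} with $F=F_0=g_n$ gives $g_{n+1}$ with
\[
\df g_{n+1}<2\kappa^{n+1},\qquad\Lip(g_{n+1}-g_n)\le2(C+2)\kappa^n,\qquad\norm{g_{n+1}-g_n}\le2^{-n-1}\ve.
\]
The limit $g$ satisfies $\norm{g-F}\le\ve$ and $\Lip g\le1+2(C+2)/(1-\kappa)$.
Also $\df g\le\df g_n+\Lip(g-g_n)\to0$.
\end{proof}

The mapping $\Phi$ in the next proof is modelled on the truncation of small coordinates used on $c_0(\Gamma)$ in~\cite{HJ2}.

\begin{lemma}\label{l:scat}
Let $K$ be a scattered compact space, let $E$, $Y$ be Banach spaces, and let $\theta\ge0$.
Suppose that $G\colon C(K)\oplus E\to Y$ satisfies $\norm{G(a,x)-G(a',x')}\le\norm{a-a'}+\theta\norm{x-x'}$.
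Then for each $\eta>0$ it is a uniform limit of $(1+\theta+\eta)$-Lipschitz mappings with defect at most $\theta+\eta$.
\end{lemma}
\begin{proof}
We use induction on the largest ordinal $\rho$ for which the Cantor--Bendixson derivative $K^{(\rho)}$ is non-empty.
If $\rho=0$, then $K$ is finite, and we convolve $G$ in the first variable with a smooth kernel.
The result satisfies the same inequality, and its partial derivative in the first variable is jointly continuous.
So its defect is at most~$\theta$.

Let $\rho>0$ and $\ve>0$.
Let $r$ be a continuous retraction of $K$ onto the finite set $K^{(\rho)}$.
Choose $\zeta\in C^\infty(\R)$ with $0\le\zeta'\le1$, $\zeta=0$ on $[-\ve,\ve]$, and $\abs{\zeta(t)-t}\le2\ve$.
Put
\[
\Phi(a)=a\circ r+\zeta\circ(a-a\circ r),\quad a\in C(K).
\]
Then $\Phi$ is $C^1$-smooth and $\norm{\Phi(a)-a}\le2\ve$.
It is $1$-Lipschitz, because $D\Phi(a)[b]$ is pointwise a convex combination of $b$ and $b\circ r$.

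Given $a_0\in C(K)$, choose a clopen $V\supset K^{(\rho)}$ on which $\abs{a_0-a_0\circ r}<\ve/2$.
Then $\Phi$ maps $U(a_0,\ve/4)$ into the subspace $\{b;\ b=b\circ r\text{ on }V\}$.
This subspace is isometric to $C(K_1)$, where $K_1=(K\setminus V)\cup K^{(\rho)}$ satisfies $K_1^{(\rho)}=\emptyset$.
By the inductive hypothesis, $(a,x)\mapsto G(\Phi(a),x)$ is locally a uniform limit of $(1+\theta+\eta/2)$-Lipschitz mappings with defect at most $\theta+\eta/2$.
Since it differs from $G$ by at most $2\ve$, Lemma~\ref{l:glue} with $F_0=0$ finishes the proof.
\end{proof}

\begin{corollary}\label{c:scat}
If $E$ is isomorphic to a closed subspace of $C(K)$ with $K$ scattered compact, then $(E,\ell_\infty)$ has property \LA.
Moreover, each Lipschitz mapping from $E$ to $\ell_\infty$ is a uniform limit of Lipschitz $C^1$-smooth mappings.
\end{corollary}
\begin{proof}
Extend the mapping to $C(K)$, and use Lemma~\ref{l:scat} (with a trivial second summand) and Lemma~\ref{l:iter}.
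\end{proof}

In the rest of this section we use on $X$ the equivalent norm $\abs x=\max\{\norm w,8\norm{y_1},8\norm{y_2}\}$, where $x=(w,y_1,y_2)$.
By Lemma~\ref{l:struct}(a),
\begin{equation}\label{e:tail}
\limsup_{m\to\infty}\max_{i\in I_m}\abs{w(i)}\le\tfrac14\abs x.
\end{equation}

\begin{proposition}\label{p:scalar}
The pair $(X,\R)$ has property \LA.
\end{proposition}
\begin{proof}
Define the seminorm $p_n$ in the same way as $\abs\cdot$, but with $w$ restricted to $I_1\cup\dotsb\cup I_n$.
Then $p_n(x)=\norm{T_nx}$ for a linear contraction $T_n\colon X\to C(K_n)$, where $K_n$ is a scattered compact space.
Let $\vp\colon X\to\R$ be $1$-Lipschitz.
We will find $g$ with $\abs{g-\vp}\le1$ such that each point has a neighbourhood on which, for some $N$,
\begin{equation}\label{e:gain}
\abs{g(x)-g(x')}\le p_N(x-x')+\tfrac34\abs{x-x'}.
\end{equation}
This is enough.
Indeed, by McShane's theorem $g(x)=G(T_Nx,x)$ on such a neighbourhood, where $G$ is as in Lemma~\ref{l:scat} with $\theta=\frac34$.
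So by Lemmas~\ref{l:scat} and~\ref{l:glue}, $g$ is a uniform limit of $2$-Lipschitz functions with defect at most~$\frac78$.
Applying this to $x\mapsto\vp(\ve x)/\ve$ and scaling back, we see that the assumption of Lemma~\ref{l:iter} is satisfied.

Let $\vp^-(x)$ and $\vp^+(x)$ be the infimum and the supremum of $\vp$ on $\{z;\ \abs{z-x}\le1\}$.
These functions are $1$-Lipschitz.
Let $A_n$ be the set of all $a\in X$ such that
\begin{equation}\label{e:cap}
\vp^-(a+v)\le\vp^-(a)+\tfrac1{32}+p_n(v)\quad\text{whenever }\abs v\le\tfrac12.
\end{equation}
The sets $A_n$ increase and cover~$X$.
To see the latter, choose $z$ with $\abs{z-a}\le1$ and $\vp(z)\le\vp^-(a)+\frac1{32}$.
By \eqref{e:tail} there is $n$ such that the coordinates of $z-a$ in $I_m$, $m>n$, are at most $\frac12$ in absolute value.
Then $\abs{z-a-v}\le1+p_n(v)$ for $\abs v\le\frac12$, which implies~\eqref{e:cap}.

Let $s_n(x)$ be the infimum of the number $\frac14$ and of all the numbers
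\begin{equation}\label{e:terms}
\vp^-(a)+\tfrac1{32}+p_n(x-a)+\tfrac12\abs{x-a}-\vp^-(x),\qquad a\in A_n,\ \abs{x-a}\le\tfrac12.
\end{equation}
By \eqref{e:cap} the number \eqref{e:terms} is at least $\frac12\abs{x-a}$.
So its minimum with $\frac14$, extended by $\frac14$ outside the ball, is a $\frac52$-Lipschitz function of~$x$.
Hence $s_n$ is continuous.
Also $0\le s_{n+1}\le s_n$, and $s_n\le\frac1{32}$ on~$A_n$.
If $s_n(x)<\frac14$, then near $x$ only those $a$ matter for which $\abs{x-a}$ stays below a constant smaller than~$\frac12$.
Therefore
\begin{equation}\label{e:good}
\vp^-+s_n\text{ is $1$-Lipschitz for the norm $p_n+\tfrac12\abs\cdot$ near each point where }s_n<\tfrac14.
\end{equation}
The same construction applied to $-\vp$ gives functions $t_n$, for which \eqref{e:good} holds with $\vp^+-t_n$ in place of $\vp^-+s_n$.

Put $s_0=\frac14$,
\[
\psi=\sup_{n\in\N}\min\bigl\{s_{n-1},\tfrac18-t_n\bigr\},\qquad g=\tfrac12(\vp^-+\vp^++\psi).
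\]
Fix $x\in X$.
There is $N$ such that $s_N+t_N<\frac18$ near~$x$.
There the $N$-th term of the supremum is at least $s_N$, and all later terms are at most~$s_N$.
So near $x$ the function $\psi$ is the maximum of the first $N$ terms, and $0\le\psi\le\frac18$.
In particular $\abs{g-\vp}\le1$.

On a smaller neighbourhood, $\psi$ is obtained by finitely many maxima and minima from those functions $s_n$ and $\frac18-t_n$, $n\le N$, whose value at $x$ is $\psi(x)$.
For these we have $s_n(x)\le\frac18$, resp. $t_n(x)\le\frac18$.
Thus $2g$ is obtained in the same way from functions $(\vp^-+s_n)+\vp^+$ and $\vp^-+(\vp^+-t_n)+\frac18$ to which \eqref{e:good} applies.
Each of them is $1$-Lipschitz for $p_N+\frac32\abs\cdot$ near $x$, and \eqref{e:gain} follows.
\end{proof}

The following argument is Haydon's method of non-linear Talagrand operators \cite{H1}, \cite{H2}.

\begin{proposition}\label{p:bump}
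$X$ admits a Lipschitz $C^\infty$-smooth bump which equals $1$ on $B_X$.
\end{proposition}
\begin{proof}
For $y\in C_0(\Up)$ and $\al\in\Up$ put
\[
\tau(y)(\al)=\tfrac1{16}\arctan\bigl(y(\al)-y(\al0)\bigr)\arctan\bigl(y(\al)-y(\al1)\bigr).
\]
Then $\tau\colon C_0(\Up)\to\ell_\infty(\Up)$ is Lipschitz and $C^\infty$-smooth, and $\norm{\tau(y)}\le\norm y$.
If $y$ is a linear combination of $e_\be$, $\be\in F$, where $F$ is finite and closed under $\wedge$, then $\tau(y)$ vanishes outside~$F$.
So $\tau$ maps into $c_0(\Up)$.
If $y\ne0$, then $\tau(y)$ is non-zero at each maximal element of the compact set $\{\al;\ \abs{y(\al)}=\norm y\}$.

Let $\Lambda$ be the disjoint union of $I$ and two copies of~$\Up$.
For $x=(w,y_1,y_2)$ put
\[
Ax=(w,8y_1,8y_2)\in\ell_\infty(\Lambda),\qquad T(x)=\bigl(\tilde w,\tau(y_1),\tau(y_2)\bigr)\in c_0(\Lambda),
\]
where $\tilde w=2^{-m}w$ on~$I_m$.
Then $\norm{T(x)}\le\norm{Ax}=\abs x$.
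If $x\ne0$, then $Ax$ attains its norm at a point where $T(x)$ is non-zero.
Indeed, if $\abs x=8\norm{y_j}$ for some $j$, this was shown above, and otherwise it follows from~\eqref{e:tail}.

Let $N(x)$ be the norm of $(Ax,T(x))$ from Fact~\ref{f:Haydon}.
The function $N$ is Lipschitz, $C^\infty$-smooth on $X\setminus\{0\}$, and lies between two positive multiples of the norm of~$X$.
It remains to compose it with a compactly supported function from $C^\infty(\R)$ which equals $1$ on a neighbourhood of $N(B_X)$.
\end{proof}

\section{Proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (i) follows from Propositions~\ref{p:scalar} and~\ref{p:bump} and Theorem~JZ.
Part (ii) follows from Proposition~\ref{p:nonap} and the homogeneity of~$f$.

(iii)
By Lemma~\ref{l:struct}(c) and Corollary~\ref{c:scat} there is a Lipschitz $g_0\in C^1(Z;\ell_\infty)$ with $\norm{g_0-f}\le\frac1{64}$ on~$Z$.
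Multiplying it by the bump from Proposition~\ref{p:bump}, we get a bounded Lipschitz $g_1\in C^1(Z;\ell_\infty)$ which equals $g_0$ on $B_Z$ and vanishes outside $RU_Z$ for some $R>2$.
Fix a unit vector $z\in Z$.
Put $z_n=2^{-n}z$, $r_n=2^{-n-2}/R$, and
\[
h(x)=\sum_{n=1}^\infty\frac{r_n}n\,g_1\Bigl(\frac{x-z_n}{r_n}\Bigr),\quad x\in Z.
\]
The summands are supported in pairwise disjoint closed balls which accumulate only at~$0$.
Their suprema and their Lipschitz constants tend to~$0$.
Hence $h$ is bounded, Lipschitz, and $C^1$-smooth, with $Dh(0)=0$.

Suppose that $H$ is uniformly continuous and Fréchet differentiable on a neighbourhood $V$ of $0$ in $X$ and agrees with $h$ on $V\cap Z$.
For large $n$ the mapping $g(x)=\frac n{r_n}H(z_n+r_nx)$ is uniformly continuous and Fréchet differentiable on $2U_X$, and $g=g_0$ on~$B_Z$.
This contradicts Proposition~\ref{p:nonap}.
Since $C^1$-smooth mappings are locally Lipschitz, (iii) is proved.

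Finally, we check that $h$ satisfies (W) on the closed set $Z\subset X$.
The restriction operator $\mc L(X;\ell_\infty)\to\mc L(Z;\ell_\infty)$ is onto by the Hahn--Banach theorem.
By the Bartle--Graves theorem it has a continuous right inverse~$\Psi$, and $h$ satisfies (W) with $G=\Psi\circ Dh$.
So BW fails for $(X,\ell_\infty)$ by (iii), and {\LA} fails by~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:three}]
By Lemma~\ref{l:struct}(b), both $c_0(I)$ and $X/c_0(I)$ satisfy the assumption of Corollary~\ref{c:scat}.
It remains to apply Theorem~JZ and Theorem~\ref{t:main}.
\end{proof}

\end{document}
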